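# A short proof that perfect meadows are the Beth companion of reduced commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carai, Kurtzhals and Moraschini proved that adjoining weak inverses and weak prime roots to reduced commutative rings produces a simple Beth companion. In particular, every monomorphism in the resulting class is regular. We give a short proof that uses only introductory commutative algebra. The key point is that if $A$ is a perfect meadow, $B\supseteq A$ is a reduced ring, and $b\otimes1-1\otimes b$ is nilpotent in $B\otimes_AB$, then $b\in A$. This follows by localizing at one maximal ideal and looking at the roots of one polynomial. The equational axiomatization and the amalgamation property, which are inputs to the original proof, become immediate corollaries.

## 1. Introduction

### 1.1 The theorem

Rings are commutative with $1$, and the zero ring is allowed. Homomorphisms and subrings preserve $1$. Let $\mathsf{RCR}$ be the class of reduced rings.

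A field is *perfect* if it has characteristic $0$, or has characteristic $p$ and every element has a (necessarily unique) $p$-th root. An *expanded perfect field* is a perfect field with the following additional operations, where $p$ ranges over the primes:

$$
a^*=\begin{cases}a^{-1}&\text{if }a\neq0,\\0&\text{if }a=0,\end{cases}
\qquad
r_p(a)=\begin{cases}\sqrt[p]{a}&\text{in characteristic }p,\\0&\text{otherwise.}\end{cases}
$$

A *perfect meadow* is an algebra that embeds in a product of expanded perfect fields. The class $\mathsf{PM}$ of perfect meadows is closed under products and subalgebras, and its members are reduced as rings.

We recall the terminology of [4, 5]. A *pp formula* is an existentially quantified conjunction of equations. Homomorphisms preserve such formulas.

A pp formula $\varphi(x,y)$ in the language of rings defines a unary *implicit operation* of $\mathsf{RCR}$ if, for every reduced ring $R$ and every $a\in R$, at most one $b\in R$ satisfies $\varphi(a,b)$. This partial operation is *extendable* if such a $b$ can always be found in some reduced ring containing $R$.

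Let $\mathcal F$ be a set of extendable pp definable implicit operations. The class $\mathsf{RCR}[\mathscr L_{\mathcal F}]$ consists of the reduced rings on which all members of $\mathcal F$ are total, with those members added as basic operations. Its closure under subalgebras is a *pp expansion* of $\mathsf{RCR}$. A pp expansion is

- *simple* if it is itself of the form $\mathsf{RCR}[\mathscr L_{\mathcal F}]$;
- a *Beth companion* if each of its monomorphisms is *regular*, that is, the equalizer of two homomorphisms in the class.

The formulas that concern us are

$$
\begin{aligned}
\mathrm{inv}(x,y):&\quad x^2y=x\ \wedge\ xy^2=y,\\
\mathrm{root}_p(x,y):&\quad \exists z\,\bigl(\mathrm{inv}(p,z)\ \wedge\ y^p=(1-zp)x\bigr)\qquad(p\text{ prime}).
\end{aligned}
$$

**Theorem** (Carai–Kurtzhals–Moraschini [4, Theorem 6.1]). *$\mathsf{PM}$ is the Beth companion of $\mathsf{RCR}$, and it is simple. Explicitly:*

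*(a) the formulas $\mathrm{inv}$ and $\mathrm{root}_p$ define a set $\mathcal F$ of extendable implicit operations of $\mathsf{RCR}$;*

*(b) $\mathsf{RCR}[\mathscr L_{\mathcal F}]=\mathsf{PM}$, so this class is closed under subalgebras;*

*(c) every monomorphism in $\mathsf{PM}$ is regular.*

As in [4], the article "the" reflects the general fact that any two Beth companions of a quasivariety are term equivalent [5, Theorem 11.7]. That fact plays no role in the proof.

### 1.2 Previous proofs

The substance of the theorem is (c). The original proof [4] has five stages.

1. It shows that $\mathsf{PM}$ is a variety, using the representation theorem for meadows [3].
2. It identifies the finitely subdirectly irreducible members of $\mathsf{PM}$, using ultraproducts and a lemma from [7].
3. It proves amalgamation for $\mathsf{PM}$, using amalgamation for von Neumann regular rings [6].
4. It reduces (c) to field extensions, using a transfer theorem for congruence permutable varieties with amalgamation [5, Corollary 7.16].
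5. It reduces further to simple field extensions, using a result on dominions and amalgamation bases [5, Proposition 4.11]. It then treats the algebraic and transcendental cases separately.

Parts (a) and (b) are obtained there from further general results of [5].

Di Liberti and Reggio [8] subsequently gave a categorical treatment. They develop their own notion of Beth companion for locally finitely presentable categories and identify it, when it exists, with the subcategory of saturated objects. They then use Pierce sheaf representations to describe the companion of reduced rings. My comparison with [8] concerns this machinery, as its authors describe it, and is not a line-by-line comparison.

Related earlier work of Barr, Kennison and Raphael [2] studies limit closures of classes of domains, including perfect fields.

### 1.3 What is new

The contribution of this note is the proof. All five stages above are replaced by the two short arguments of Lemma 2 and Proposition 3. No amalgamation theorem, transfer theorem, ultraproduct, sheaf representation or theory of presentable categories is used, and neither is any result of [4], [5] or [8]. We also do not use faithfully flat descent, or the theorem that a tensor product of reduced algebras over a perfect field is reduced.

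Several ideas are borrowed.

- Testing dominions of rings with $b\otimes1-1\otimes b$ goes back to Silver, Mazet and Isbell; see [9].
- Manaresi [10] used nilpotence of this element to describe weak normalization.
- It is a classical observation of Kaplansky that the local rings of a von Neumann regular ring are fields.
- The formulas $\mathrm{inv}$ and $\mathrm{root}_p$, and their evaluation in fields, come from [4]. That paper also uses two distinct roots of a minimal polynomial to handle field extensions.

The simplification comes from applying the root argument to the *ring* $k[b]$ inside an arbitrary reduced algebra over a field $k$. Then only the smaller of the two rings has to be turned into a field, and a single localization does that.

### 1.4 Facts used

Besides the basic constructions (maximal ideals, algebraic closures, localizations and tensor products), we use four textbook facts.

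- **F1.** In a reduced ring, the intersection of the prime ideals is zero [1, Proposition 1.8].
- **F2.** Localization preserves inclusions and reducedness [1, Proposition 3.3 and Corollary 3.12].
- **F3.** Over a field, a tensor product of injective linear maps is injective. (Extend bases.)
- **F4.** An irreducible polynomial over a perfect field has no repeated root in an algebraic closure. (Otherwise its derivative is zero. The characteristic is then a prime $p$, and the polynomial has the form $\sum a_ix^{pi}=(\sum\sqrt[p]{a_i}\,x^i)^p$.)

## 2. The operations: parts (a) and (b)

**Lemma 1.**

*(i) Every perfect meadow satisfies the identities*

$$
x^2x^*=x,\qquad x(x^*)^2=x^*,\qquad r_p(x)^p=(1-p^*p)x \tag{1}
$$

*and the equivalences*

$$
\mathrm{inv}(a,b)\iff b=a^*,\qquad \mathrm{root}_p(a,b)\iff b=r_p(a). \tag{2}
$$

*(ii) Every ring homomorphism between perfect meadows preserves $^*$ and each $r_p$.*

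*(iii) Every reduced ring embeds, as a ring, in a perfect meadow.*

*Proof.* (i) First work in an expanded perfect field. The first equivalence in (2) follows by considering $a=0$ and $a\ne0$. Hence the only possible witness $z$ in $\mathrm{root}_p$ is $p^*$. The element $1-p^*p$ is $1$ in characteristic $p$ and $0$ otherwise. So $\mathrm{root}_p(a,b)$ says $b^p=a$ in the first case and $b^p=0$ in the second. This proves (2), and with it (1), for expanded perfect fields.

Now take a subalgebra of a product of such fields. It inherits the identities (1), which give the implications "$\Leftarrow$" in (2), with witness $z=p^*$. The implications "$\Rightarrow$" follow by applying the coordinate projections, which preserve pp formulas.

(ii) Ring homomorphisms preserve the pp formulas in (2).

(iii) By F1, a reduced ring $R$ embeds in the product, over its prime ideals $\mathfrak q$, of the algebraic closures of the fraction fields of $R/\mathfrak q$. Algebraically closed fields are perfect. ∎

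**Proof of (a) and (b).** Let $R$ be a reduced ring, and view it as a subring of a perfect meadow $P$. If $\mathrm{inv}(a,b)$ or $\mathrm{root}_p(a,b)$ holds in $R$, then it holds in $P$. By (2), $b$ is then $a^*$ or $r_p(a)$, respectively, computed in $P$. So for each $a\in R$, each formula has at most one solution in $R$, and it has a solution in $P$. This proves (a).

If these partial operations are total on $R$, the same observation shows that they make $R$ a subalgebra of $P$. Hence $\mathsf{RCR}[\mathscr L_{\mathcal F}]\subseteq\mathsf{PM}$. The reverse inclusion holds because perfect meadows are reduced and satisfy (2). This proves (b). ∎

## 3. Monomorphisms are regular: part (c)

Part (c) needs only the case $B=C$, $b=c$ of the next two statements. Allowing two rings takes no extra work and also yields amalgamation.

**Lemma 2.** *Let $B$ and $C$ be reduced rings containing a perfect field $k$ as a subring, and let $b\in B$ and $c\in C$. If $\delta=b\otimes1-1\otimes c$ is nilpotent in $B\otimes_kC$, then $b=c\in k$.*

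*Proof.* Write $k[b]\cong k[x]/(f)$ and $k[c]\cong k[x]/(g)$, with $x$ corresponding to $b$ and to $c$, and with each of $f,g$ monic or zero. Neither polynomial is $1$, so each has a root in the algebraic closure $\bar k$. (Every element is a root of the zero polynomial.)

Let $\alpha\in\bar k$ be any root of $f$, and let $\beta\in\bar k$ be any root of $g$. The assignments $b\mapsto\alpha$ and $c\mapsto\beta$ define a $k$-algebra homomorphism

$$
k[b]\otimes_kk[c]\longrightarrow\bar k,\qquad \delta\longmapsto\alpha-\beta.
$$

By F3, its domain is a subring of $B\otimes_kC$, so $\delta$ is nilpotent there. Therefore $\alpha=\beta$.

Thus $f$ and $g$ each have exactly one root in $\bar k$, and it is the same element $\alpha$. So both are nonzero, and both are powers of $x-\alpha$. The minimal polynomial of $\alpha$ over $k$ divides $f$, so by F4 it equals $x-\alpha$. Hence $\alpha\in k$. Now $f(b)=0$ and $g(c)=0$ say that $b-\alpha$ and $c-\alpha$ are nilpotent. Since $B$ and $C$ are reduced, $b=\alpha=c$. ∎

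**Proposition 3.** *Let $B$ and $C$ be reduced rings containing a perfect meadow $A$ as a subring, and let $b\in B$ and $c\in C$. If $b\otimes1-1\otimes c$ is nilpotent in $B\otimes_AC$, then $b=c\in A$.*

*Proof.* The set

$$
I=\{s\in A:\ sb=sc\in A\}
$$

is an ideal of $A$, and we must show that $1\in I$. Suppose not. Choose a maximal ideal $\mathfrak m\supseteq I$ of $A$, and localize $A$, $B$ and $C$ at $A\setminus\mathfrak m$.

By (1), each $a\in\mathfrak m$ is annihilated by $1-aa^*$, which lies outside $\mathfrak m$. Hence $\mathfrak mA_{\mathfrak m}=0$, and $k=A_{\mathfrak m}$ is the field $A/\mathfrak m$. If $k$ has characteristic $p>0$, then $p\in\mathfrak m$, and (1) gives $r_p(a)^p\equiv a\pmod{\mathfrak m}$ for every $a\in A$. So $k$ is perfect.

By F2, $B_{\mathfrak m}$ and $C_{\mathfrak m}$ are reduced rings containing $k$. The image of $b\otimes1-1\otimes c$ in $B_{\mathfrak m}\otimes_kC_{\mathfrak m}$ is nilpotent. Since $A\to k$ is surjective, Lemma 2 gives an $a\in A$ with $b/1=a/1$ in $B_{\mathfrak m}$ and $c/1=a/1$ in $C_{\mathfrak m}$. Thus there are $s,t\in A\setminus\mathfrak m$ with $sb=sa$ and $tc=ta$. Then $stb=sta=stc$, so $st\in I\subseteq\mathfrak m$. This is a contradiction. ∎

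**Proof of (c).** Let $m\colon A\to B$ be a monomorphism in $\mathsf{PM}$. The subalgebra $\{(a,a'):m(a)=m(a')\}$ of $A\times A$ is a perfect meadow, and its two projections to $A$ must coincide. So $m$ is injective, and we may take it to be an inclusion.

By Lemma 1(iii), the quotient of $B\otimes_AB$ by its nilradical embeds in a perfect meadow $D$. Define

$$
u,v\colon B\to D,\qquad u(b)=[b\otimes1],\quad v(b)=[1\otimes b].
$$

By Lemma 1(ii), these are homomorphisms of perfect meadows. They agree on $A$, and by Proposition 3 they agree nowhere else. So a homomorphism $w$ into $B$ satisfies $uw=vw$ exactly when its image lies in $A$. Hence $m$ is the equalizer of $u$ and $v$. ∎

This completes the proof of the Theorem.

## 4. Two by-products

The original proof needs the equational axiomatization and the amalgamation property in advance. Here both follow at once.

**Corollary 4** ([4]). *$\mathsf{PM}$ is the variety axiomatized by the commutative ring axioms and the identities (1). The middle identity in (1) may be replaced by $x^{**}=x$.*

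*Proof.* Perfect meadows satisfy (1). Conversely, a model of these axioms is reduced, since $a^2=0$ gives $a=a^2a^*=0$. It also satisfies $\mathrm{inv}(a,a^*)$ and $\mathrm{root}_p(a,r_p(a))$ for all $a$ and $p$. So it belongs to $\mathsf{RCR}[\mathscr L_{\mathcal F}]=\mathsf{PM}$.

The identity $x^{**}=x$ holds in expanded perfect fields, hence in $\mathsf{PM}$. Together with the first identity in (1), it gives $x^*=(x^*)^2x^{**}=x(x^*)^2$. ∎

**Corollary 5** (strong amalgamation; compare [4, Section 5]). *If $A$ is a subalgebra of perfect meadows $B$ and $C$, then there are a perfect meadow $D$ and embeddings $u\colon B\to D$ and $v\colon C\to D$ such that*

$$
u(b)=v(c)\iff b=c\in A.
$$

*Proof.* Embed the quotient of $B\otimes_AC$ by its nilradical in a perfect meadow $D$, and put $u(b)=[b\otimes1]$ and $v(c)=[1\otimes c]$. These are homomorphisms by Lemma 1(ii). They agree on $A$, and Proposition 3 gives the other implication. Taking $c=0$ shows that $u$ is injective, and taking $b=0$ shows that $v$ is injective. ∎
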